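# A short proof of optimal fault-tolerant spanners in doubling metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Solomon and Than proved that every $n$-point metric of doubling dimension $d$ has an $f$-vertex-fault-tolerant $(1+\varepsilon)$-spanner with degree $\varepsilon^{-O(d)}f$ and lightness $\varepsilon^{-O(d)}f^2$, computable in time $\varepsilon^{-O(d)}(n\log n+fn)$. We give a short proof of the full theorem by a deterministic reduction to the fault-free case. The construction uses no net-tree or other hierarchy of scales. Each point works at a single scale, the distance to its $f$-th nearest neighbour.

## 1. Introduction

Let $(X,\delta)$ be an $n$-point metric space, and let $B(x,R)$ denote a closed ball. The *doubling dimension* is the least $d$ such that every ball can be covered by $2^d$ balls of half the radius.

In a graph on $X$, an edge $xy$ has length $\delta(x,y)$. The graph $H$ is a *$t$-spanner* if its shortest-path distance satisfies $\delta_H\le t\delta$. It is *$f$-fault-tolerant* if $H-F$ is a $t$-spanner of $X\setminus F$ for every $F\subseteq X$ with $|F|\le f$. Its *lightness* is $w(H)/M$, where $w(H)$ is its total edge length and $M$ is the weight of a minimum spanning tree of $X$.

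**Theorem 1** (Le, Solomon and Than [LST]). *Let $(X,\delta)$ be an $n$-point metric of doubling dimension $d$, let $0<\varepsilon<1/2$, and let $1\le f\le n-2$. An $f$-fault-tolerant $(1+\varepsilon)$-spanner of $X$ with maximum degree $\varepsilon^{-O(d)}f$ and lightness $\varepsilon^{-O(d)}f^2$ can be built in time $\varepsilon^{-O(d)}(n\log n+fn)$.*

As usual, a distance query, an arithmetic operation or a memory access takes constant time.

### Previous results

In this subsection $\varepsilon$ and $d$ are constants.

Levcopoulos, Narasimhan and Smid [LNS] introduced fault-tolerant spanners. For Euclidean point sets, Czumaj and Zhao [CZ] obtained degree $O(f)$ and lightness $O(f^2)$, both optimal, by a slow greedy algorithm. For doubling metrics, Chan, Li, Ning and Solomon [CLNS] obtained degree $O(f^2)$ and lightness $O(f^2\log n)$. Solomon [Sol] improved these to $O(f)$ and $O(f^2+f\log n)$, in time $O(n\log n+fn)$. Locality-sensitive orderings [CHJ, LL] also give degree $O(f)$, but the resulting spanners can have logarithmic lightness even on the line [BCF].

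Theorem 1 is the best known result, and the proof in [LST] is the only one we know of. That proof maps a light spanner to cross edges of a net-tree and adds further cross edges around a "light net-forest". It then selects surrogates level by level according to their current degrees. Showing that surrogates never run out, finding fault-free paths, and implementing the selection each take a long argument.

### What is new

The construction and its analysis are new. The only spanner result we use is the fault-free case.

**Theorem 0** (Filtser and Solomon [FS], with the lightness bound of Borradaile, Le and Wulff-Nilsen [BLW]). *For an $m$-point metric of doubling dimension $d$ and $0<\gamma<1/2$, a $(1+\gamma)$-spanner with maximum degree and lightness $\gamma^{-O(d)}$ can be built in time $\gamma^{-O(d)}m\log m$.*

The algorithm of [LST] also starts by building this spanner. We use its degree bound as well as its lightness. We use no earlier result about fault tolerance.

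The idea is as follows. Let $\rho(u)$ be the distance from $u$ to its $f$-th nearest neighbour.

* **Far pairs.** We build $f+1$ vertex-disjoint ordinary spanners, each passing within $O(\rho(u))$ of every point $u$. One of them contains no fault. It serves all pairs $u,v$ whose distance is much larger than $\rho(u)$ and $\rho(v)$.
* **Near pairs.** Each point $u$ makes $O(f)$ further edges of length $O(\rho(u))$. A travelling salesman tour shows that $\sum_u\rho(u)\le 2fM$, so these edges weigh $O(f^2M)$. A sorted list spreads them out so that all degrees are $O(f)$.

Sections 2–4 prove that the spanner exists, and Section 5 proves the time bound. The reduction is deterministic and does not need to know $d$.

### Borrowed ideas

The greedy choice of disjoint balls in Step 1 below is that of Mettu and Plaxton [MP] and of the density nets of Chan, Dinitz and Gupta [CDG]. Step 4 adapts the degree reduction of Chan, Gupta, Maggs and Zhou [CGMZ], which redirects an edge from a popular point to an earlier neighbour of that point. Case 2 of the stretch proof is the usual induction for $\Theta$-graphs; see [Luk] for a fault-tolerant version. Replacing a point by $f+1$ nearby points appears in [CLNS, Sol]. Separately charging the scales at which a point has at most $f$ points nearby is also the purpose of the light net-forest of [LST].

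## 2. One radius per point

Put $\eta=\varepsilon/100$, and let $O^*(\cdot)$ hide factors $\varepsilon^{-O(d)}$. Note that $d\ge1$, since $n\ge 2$. We use three standard facts.

* **(S1)** For $0<s\le R$, a ball of radius $R$ is covered by at most $(4R/s)^d$ sets of diameter less than $s$. (Halve the radius repeatedly.)
* **(S2)** Every subset of $X$ has doubling dimension at most $2d$. (Halve twice and recentre.)
* **(S3)** $X$ has a cyclic tour of length at most $2M$. (Walk around a minimum spanning tree.) By shortcutting, every subset of $X$ has a spanning tree of weight at most $2M$.

Let $\rho(u)>0$ be the least radius for which $B(u,\rho(u))$ has at least $f+1$ points, counting $u$. The triangle inequality gives $\rho(u)\le\delta(u,v)+\rho(v)$.

For each $u$, fix a number $r(u)$ and a set $K(u)$ such that
$$\rho(u)\le r(u)\le2\rho(u),\qquad K(u)\subseteq B(u,r(u)),\qquad |K(u)|=f+1. \tag{1}$$
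For the existence proof one may take $r=\rho$. The factor 2 is there only for speed.

Put $L=(24/\eta^4)^d f=O^*(f)$.

**Lemma 2.**

(a) $\sum_u r(u)\le4fM$.

(b) *For every $s>0$, a ball of radius at most $3s/\eta^4$ contains at most $L$ points $x$ with $r(x)\ge s$.*

*Proof.* (a) On the tour of (S3), $\rho(u)$ is at most the total length of the $f$ edges following $u$. Summing over $u$ counts each edge $f$ times, so $\sum_u\rho(u)\le2fM$.

(b) By (S1), the ball is covered by at most $(24/\eta^4)^d$ sets of diameter less than $s/2$. If such a set contains a point $x$ with $r(x)\ge s$, then its diameter is less than $\rho(x)$. It therefore has at most $f$ points. ∎

## 3. The construction

Use Theorem 0 to build a $(1+\eta^2)$-spanner $G$ of $X$ with maximum degree $\Delta=O^*(1)$. We use $G$ only for searching. The output graph $H$ consists of the edges made in Steps 2–4.

**Step 1: teams.** Scan the points $u$ in nondecreasing order of $r(u)$.

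* If $K(u)$ is disjoint from all existing teams, declare it a new *team* and set $T(u)=K(u)$.
* Otherwise let $T(u)$ be an existing team $K(c)$ that meets $K(u)$.

The teams are disjoint sets of size $f+1$. In the second case $r(c)\le r(u)$, so in both cases
$$T(u)\subseteq B(u,3r(u)). \tag{2}$$

**Step 2: backbones.** Give the members of each team the distinct colours $0,\dots,f$. On each colour class, build a $(1+\eta)$-spanner by Theorem 0. These $f+1$ vertex-disjoint graphs are the *backbones*.

**Step 3: local search.** Do the following for each $u\in X$.

Call a point $x$ *$u$-dense* if $r(x)<\eta r(u)$. Search $G$ from $u$, entering only points of $B(u,2r(u)/\eta)$ and never continuing from a $u$-dense point. Let $Z(u)$ be the set of $u$-dense points reached, and let $A(u)$ be the set of all other points reached.

* Make a *direct edge* from $u$ to each $x\in A(u)\setminus\{u\}$ with $r(x)\le r(u)$.
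* Greedily choose a maximal set $P(u)\subseteq Z(u)$ with pairwise distances at least $\eta r(u)$. We say that $u$ *subscribes* to the teams $T(p)$ for $p\in P(u)$.

Lemma 2(b) with $s=\eta r(u)$, and (S1), give
$$|A(u)|\le L,\qquad |P(u)|\le(8/\eta^2)^d=O^*(1). \tag{3}$$
Each $p\in P(u)$ is $u$-dense, so (2) gives
$$T(p)\subseteq B(p,3\eta r(u))\subseteq B(u,3r(u)/\eta). \tag{4}$$
Thus $T(p)$ has $f+1$ points and diameter at most $6\eta r(u)<\rho(u)$. Hence $u\notin T(p)$.

We would like to join $u$ to every member of each team it subscribes to. A team may have many subscribers, however, so we let its earlier subscribers stand in for it.

**Step 4: lists.** For each team $T$, list its distinct subscribers as $u_1,\dots,u_m$ in nondecreasing order of $r$. For each $i$, let $j=j(i)$ be the number of indices $h$ with $r(u_h)\le\eta^3r(u_i)$. These indices are $1,\dots,j$, and $j<i$.

* If $j\le f$, join $u_i$ to all members of $T$.
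* If $j>f$, join $u_i$ to $u_{j-f},\dots,u_j$.

This completes the construction.

## 4. Analysis

**Lemma 3.** *Let $T$ be a team.*

(a) *Every subscriber $u$ of $T$ has $f+1$ neighbours in $H$, each within distance $\eta r(u)$ of a point of $T$.*

(b) *The edges made for $T$ in Step 4 form a graph of maximum degree at most $L+2f+1$.*

*Proof.* Fix $t\in T$. By (4), $\delta(u_h,t)\le3r(u_h)/\eta$ for every $h$. Consider $u_i$, and let $j=j(i)$.

(a) This is clear if $j\le f$. Otherwise $u_i$ is joined to $f+1$ points $u_h$ with $h\le j$, and each has $\delta(u_h,t)\le3\eta^2r(u_i)\le\eta r(u_i)$.

(b) The points $u_{j+1},\dots,u_i$ lie in $B(t,3r(u_i)/\eta)$, and their radii exceed $s=\eta^3r(u_i)$. Lemma 2(b) gives $i\le j+L$.

Hence $u_i$ chooses $T$ only if $i\le f+L$, and it chooses $u_h$ only if $h<i\le h+f+L$. So every point is chosen at most $f+L$ times. In addition, each subscriber makes $f+1$ edges of its own. ∎

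### Degree

Fix a point $y$. It lies in at most one backbone, where its degree is $O^*(1)$ by (S2) and Theorem 0. It belongs to at most one team and subscribes to $O^*(1)$ teams, so Step 4 gives it $O^*(f)$ edges by Lemma 3(b).

A direct edge made from $u$ to $x$ satisfies $\eta r(u)\le r(x)\le r(u)$ and $\delta(u,x)\le2r(u)/\eta$. Whichever endpoint $y$ is, the other endpoint $z$ therefore has
$$r(z)\ge\eta r(y)\qquad\text{and}\qquad\delta(y,z)\le2r(y)/\eta^2.$$
By Lemma 2(b) with $s=\eta r(y)$, there are at most $L$ such points $z$. So $H$ has maximum degree $O^*(f)$.

### Lightness

Each backbone weighs $O^*(M)$, by (S2), (S3) and Theorem 0.

In Steps 3 and 4, a point $u$ makes $O^*(f)$ edges, by (3). Each has length at most $6r(u)/\eta$. Indeed, a direct edge has length at most $2r(u)/\eta$, and by (4) both $u$ and all earlier subscribers of a team are within $3r(u)/\eta$ of every member of that team. By Lemma 2(a),
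$$w(H)\le O^*(f)\Big(M+\sum_u r(u)\Big)=O^*(f^2)\,M.$$

### Fault tolerance

Fix $F\subseteq X$ with $|F|\le f$. We prove that
$$\delta_{H-F}(u,v)\le(1+\varepsilon)\delta(u,v)\qquad\text{for all }u,v\in X\setminus F,$$
by induction over the finitely many values of $D=\delta(u,v)$. The case $D=0$ is trivial. For $D>0$, name the points so that $r(v)\le r(u)$, and write $r=r(u)$.

**Case 1: $D>r/\eta$.** Some colour class avoids $F$. Let $u'\in T(u)$ and $v'\in T(v)$ have that colour. By (2), both $\delta(u,u')$ and $\delta(v,v')$ are at most $3r\le3\eta D<D$. Apply induction to these two pairs, and use the intact backbone between $u'$ and $v'$. This gives
$$\delta_{H-F}(u,v)\le(1+\varepsilon)\,6\eta D+(1+\eta)(1+6\eta)D\le(1+17\eta)D\le(1+\varepsilon)D.$$

**Case 2: $D\le r/\eta$.** Let $\Pi$ be a shortest path from $u$ to $v$ in $G$; it may contain faulty points. Its length is at most $(1+\eta^2)D\le D+\eta r$, so it stays inside $B(u,2r/\eta)$.

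If $\Pi$ has no $u$-dense point, then $v\in A(u)$. So $uv$ is a direct edge, and we are done.

Otherwise let $x$ be the first $u$-dense point of $\Pi$. Then $x\in Z(u)$, so some $p\in P(u)$ is within $\eta r$ of $x$. By (4) and Lemma 3(a) applied to $T(p)$, the point $u$ has $f+1$ neighbours in $B(x,5\eta r)$. Let $z$ be one of them that is not in $F$, and put $\ell=\delta(u,z)$.

All $f+1$ of these neighbours lie in $B(u,\ell+10\eta r)$. Hence $\ell+10\eta r\ge\rho(u)\ge r/2$, which gives $r\le3\ell$. Since $x$ lies on $\Pi$,
$$\ell+\delta(z,v)\le\delta(u,x)+\delta(x,v)+10\eta r\le D+11\eta r\le D+\tfrac{\varepsilon}{3}\ell.$$
Thus $\delta(z,v)\le D-(1-\varepsilon/3)\ell<D$. Take the edge $uz$ and apply induction to $z,v$:
$$\delta_{H-F}(u,v)\le\ell+(1+\varepsilon)\big(D-(1-\varepsilon/3)\ell\big)\le(1+\varepsilon)D.$$
The last step uses $(1+\varepsilon)(1-\varepsilon/3)\ge1$.

This proves all of Theorem 1 except the running time.

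## 5. Running time

Building $G$ takes time $O^*(n\log n)$. Given $r$ and $K$, we sort the points by $r$ once and run the four steps as written.

1. Step 1 takes $O(f)$ time per point, if each team member stores the name of its team.
2. Step 2 takes $O^*(n\log n)$ time in total, because the colour classes are disjoint.
3. The search from $u$ scans only edges incident to $A(u)$, of which there are at most $\Delta L$. Each point of $Z(u)$ is then compared with the $O^*(1)$ points already placed in $P(u)$. This takes $O^*(f)$ time per point $u$.
4. We append subscribers to the lists in the global sorted order. Since $j(i)$ is nondecreasing, one pass over a list finds all its values. Writing the edges takes $O^*(fn)$ time, as does removing duplicate edges by radix sort.

It remains to compute $r$ and $K$. Running Dijkstra's algorithm from every point would cost an extra logarithmic factor. We therefore run it from at most $n/f$ points and propagate the answers.

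**Lemma 4.** *Given $G$, numbers $r(u)$ and sets $K(u)$ satisfying (1) can be computed for all $u$ in time $O(\Delta(n\log n+fn))$.*

*Proof.* We use only that $G$ is a $\frac43$-spanner of maximum degree $\Delta$.

*A forest.* We first build a rooted spanning forest in which every tree has more than $f$ points and
$$\delta(x,y)\le\tfrac43\rho(x)\quad\text{whenever $y$ is the parent of $x$.} \tag{5}$$

Start with singleton trees, and scan the edges of $G$ in nondecreasing order of length, as in Kruskal's algorithm. Suppose the current edge joins two different trees, at least one of which has at most $f$ points. Call that tree $C$, and write the edge as $uv$ with $u\in C$. Re-root $C$ at $u$, make $v$ the parent of $u$, and relabel the points of $C$ as members of the tree of $v$. This takes $O(f)$ time. Skip all other edges.

At such a merge, no edge of $G$ shorter than $uv$ leaves $C$, since it would have been accepted when it was scanned. For each $x\in C$, the ball $B(x,\rho(x))$ has more than $f$ points, so it contains a point outside $C$. A shortest path in $G$ from $x$ to that point has length at most $\frac43\rho(x)$ and uses an edge leaving $C$. Hence $\delta(u,v)\le\frac43\rho(x)$.

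Only points of $C$ get new parents, and no forest edge so far is longer than $uv$. So (5) is preserved.

At the end, a tree with at most $f$ points would have no edge of $G$ leaving it. This is impossible, since $G$ is connected and $n>f$. Building the forest takes $O(\Delta n\log n+fn)$ time.

*The roots.* From each root $u$, run Dijkstra's algorithm in $G$ until $f+1$ points are settled. Let $K(u)$ be these points, and let $r(u)$ be the largest of their $G$-distances from $u$. Then (1) holds, because $\delta\le\delta_G\le\frac43\delta$. There are at most $n/f$ roots, and each costs $O(\Delta f\log n)$.

*The other points.* To *probe* $(x,R)$, search $G$ from $x$ inside $B(x,R)$, and stop with success as soon as $f+1$ points have been found. A probe takes $O(\Delta f)$ time. It fails if $R<\rho(x)$, and it succeeds if $R\ge\frac43\rho(x)$.

Process each tree from the root down. For a point $x$ with parent $y$, put $U=\delta(x,y)+r(y)$. By (1) for $y$, the inequality $|\rho(x)-\rho(y)|\le\delta(x,y)$, and (5),
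$$\rho(x)\le U\le\delta(x,y)+2\big(\delta(x,y)+\rho(x)\big)\le6\rho(x).$$
Probe $(x,R)$ with $R=(3/2)^i\,U/6$ for $i=0,1,2,\dots$ until the first success. Let $r(x)$ be that value of $R$, and let $K(x)$ be the points found.

The first value of $R$ lies in $[\rho(x)/6,\rho(x)]$. So at most seven probes are made, and
$$\rho(x)\le r(x)\le\tfrac32\cdot\tfrac43\,\rho(x)=2\rho(x).$$
These points cost $O(\Delta fn)$ in total. ∎

The whole construction therefore takes time $\varepsilon^{-O(d)}(n\log n+fn)$. This completes the proof of Theorem 1. ∎
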